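# A trace proof of the compositional (km,kn)-shuffle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the compositional $(km,kn)$-shuffle theorem, conjectured by Bergeron, Garsia, Leven and Xin and proved by Mellit. Both sides are evaluations of one graded trace on a polynomial ring in $km$ variables. The proof does not use the Dyck path algebra, toric braids, Macdonald polynomials or the elliptic Hall algebra.

## 1. Introduction

### 1.1. The theorem

Let $\Lambda$ be the ring of symmetric functions in $X=X_1+X_2+\cdots$ over $\mathbb Q(q,t)$. We use plethystic notation, with $M=(1-q)(1-t)$ and $\Omega=\sum_j h_j$. The symbol $[z^a]$ extracts a coefficient. Put
$$D_aF=[z^0]\,z^aF[X+Mz]\,\Omega[-X/z],\qquad C_aF=(-q)^{1-a}[z^a]\,F[X-(1-q^{-1})/z]\,\Omega[zX].$$
For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$, let $C_\alpha=C_{\alpha_1}\cdots C_{\alpha_r}1$.

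Following [1, 2], let $Q_{1,0}=D_0$ and let $Q_{0,1}$ be multiplication by $-e_1$. For coprime $m,n\ge1$, take the pair $(a,b)$ with $an-bm=1$, $1\le a\le m$, $0\le b<n$, and set
$$Q_{km,kn}=M^{-1}[Q_{km-a,\,kn-b},\,Q_{a,b}]\qquad(k\ge1).\tag{1}$$
Fix $(m,n)$. Let $\Psi:\Lambda\to\operatorname{End}\Lambda$ be the algebra homomorphism with
$$\Psi\Big(\tfrac{qt}{qt-1}\,h_k\big[(\tfrac1{qt}-1)X\big]\Big)=Q_{km,kn}.\tag{2}$$
It exists because the $Q_{km,kn}$ commute [2]. This also follows from our proof.

Throughout, $l=km$, $N=kn$ and $\eta_x=\lceil nx/m\rceil$. A *Dyck path* $\gamma$ goes from $(0,0)$ to $(l,N)$ by north and east steps and stays weakly above the diagonal. It has *touch composition* $\alpha$ if it meets the diagonal exactly at the points $(jm,jn)$ with $j=0,\alpha_1,\alpha_1+\alpha_2,\dots,k$. A *labelling* $w$ assigns positive integers to the north steps, strictly decreasing up each column. Write $X^w=\prod_\nu X_{w(\nu)}$.

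Order $\mathbb Z^2$ by comparing the pairs $(my-nx,\,x)$ lexicographically. This order, written $\prec$, is invariant under translation. The statistics are those of [14]:

- $\operatorname{area}(\gamma)=\sum_{x=1}^l(y_x-\eta_x)$, where $y_x$ is the height of the $x$-th east step.
- $\operatorname{dinv}(\gamma)$ counts pairs of an east step $e$ and a later north step $\nu$ with $\operatorname{start}\nu\prec\operatorname{start}e$ and $\operatorname{end}e\prec\operatorname{end}\nu$. This is the usual condition $\frac{\rm arm}{{\rm leg}+1}\le\frac mn<\frac{{\rm arm}+1}{\rm leg}$.
- A north step $\nu$ *attacks* a north step $\nu'$ if $\operatorname{start}\nu\prec\operatorname{start}\nu'\prec\operatorname{end}\nu$. The number of such pairs is $\operatorname{maxtdinv}(\gamma)$. The number with $w(\nu)>w(\nu')$ is $\operatorname{tdinv}(\gamma,w)$.

Summing over labelled Dyck paths with touch composition $\alpha$, put
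$$\mathrm{PF}_\alpha=\sum_{\gamma,w}t^{\operatorname{area}(\gamma)}\,q^{\operatorname{dinv}(\gamma)+\operatorname{tdinv}(\gamma,w)-\operatorname{maxtdinv}(\gamma)}\,X^w .$$

**Theorem** (Mellit [14]; Conjecture 3.3 of [1]). *For all coprime $m,n\ge1$, all $k\ge 1$ and every composition $\alpha$ of $k$,*
$$(-1)^{k(n+1)}\,\Psi(C_\alpha)\,1=\mathrm{PF}_\alpha .$$

### 1.2. Earlier proofs

The case $m=n=1$ was conjectured by Haglund, Morse and Zabrocki [11] and proved by Carlsson and Mellit [6]. Mellit's general proof [14] takes from [6] the double Dyck path algebra, its action, its structure theorem and its relation to $\nabla$. It then constructs an action for every slope and solves a sweep recursion using braids on the punctured torus.

Blasiak, Haiman, Morse, Pun and Seelinger [3] found a simpler proof of the non-compositional theorem. It combines a Cauchy identity with Neguț's results on the elliptic Hall algebra [17]. They note that it does not cover the compositional theorem. D'Adderio, Interdonato, Iraci and Pagaria [7] replace the elliptic Hall algebra in that argument by the Dyck path algebra.

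The later treatments [5, 12] of the compositional theorem take Mellit's results as input. To my knowledge, his is the only earlier proof of the full statement.

### 1.3. What is new

The contribution is the proof. We define a trace $\Phi$ that turns endomorphisms of a tensor power $V^{\otimes k}$ into operators on $\Lambda$. For an explicit $0$–$1$ matrix $P_\alpha$ we show that
$$\Phi(P_\alpha)\,1=(-1)^{N}\,\mathrm{PF}_\alpha\qquad\text{and}\qquad \Phi(P_\alpha)=(-1)^k\,\Psi(C_\alpha).$$
The first identity comes from expanding the trace in a basis. The second comes from cyclicity of the trace and a short computation in the finite Hecke algebra. Mellit's intermediate formula for toric braids is not needed, and we do not reprove it.

We assume only textbook facts: the basic theory of the type A Hecke algebra and its action on polynomials (see [13]), the Pieri rule, and the Stern–Brocot tree.

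Several ingredients are known in other forms, and we prove each one we use.

- The operators and the formula of §2 are due to Neguț [17]. For the commutator with $D_0$, see also [4].
- The basis, the rotation identity and the kernel of §3 are versions of the nonsymmetric Hall–Littlewood polynomials, the winding lemma and the Cauchy identity of [3]. The kernel goes back to [15].
- Lemma 4 is a form of the Hecke algebra description of LLT polynomials [10].
- Lemma 10 adapts a skein computation of Morton [16].

Related ideas appear in [8, 9], which connect affine braids with shuffle algebras, and in [12], which connects touch compositions with cyclic parking functions.

## 2. Operators attached to lattice paths

Put $\mathbb K=\mathbb Q(q)$ and extend the scalars of $\Lambda$ to $\mathbb K((t))$. In §2 and §3 the number $l$ of variables is arbitrary. For $F\in\Lambda$ let
$$\widehat F=F\big[X+M(z_1+\dots+z_l)\big]\;\Omega\big[-X(z_1^{-1}+\dots+z_l^{-1})\big].$$
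Its homogeneous components in $z$ are symmetric Laurent polynomials.

Rational functions are expanded in powers of $t$ and of the ratios $z_j/z_i$ with $i<j$. For such a series $\psi$, homogeneous in $z$, define
$$\operatorname{Op}(\psi)F=\operatorname{CT}(\psi\widehat F),$$
where CT is the constant term in $z$. Put
$$\omega(x)=\Omega[-Mx]=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1-\frac{Mx}{(1-qx)(1-tx)}.$$
Direct substitution gives
$$\operatorname{Op}(\psi'')\operatorname{Op}(\psi')=\operatorname{Op}\Big(\psi'(z_1,\dots,z_{l'})\,\psi''(z_{l'+1},\dots,z_l)\prod_{i\le l'<j}\omega(z_j/z_i)\Big).\tag{3}$$

Consider words in the letters $\mathsf N^{\pm1}$ and $\mathsf E$. For a word ending in $\mathsf E$, define
$$\langle \mathsf N^{b_l}\mathsf E\cdots \mathsf N^{b_1}\mathsf E\rangle=\operatorname{Op}\left(z^b\,\frac{\prod_{i<j}\omega(z_j/z_i)}{\prod_{i<l}(1-qt\,z_{i+1}/z_i)}\right),\tag{4}$$
and extend linearly. Thus $\langle\mathsf N^a\mathsf E\rangle=D_a$. Cancelling one factor of the denominator and using (3), we get
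$$\langle p\,(\mathsf{EN}-qt\,\mathsf{NE})\,p'\rangle=\langle p\mathsf E\rangle\langle \mathsf Np'\rangle\tag{5}$$
for any word $p$ and any word $p'$ ending in $\mathsf E$.

Define derivations of the algebra of words by
$$\delta_{\mathsf N}\mathsf N=0,\quad \delta_{\mathsf N}\mathsf E=\mathsf{NE},\qquad \delta_{\mathsf E}\mathsf N=-\mathsf{NE},\quad\delta_{\mathsf E}\mathsf E=0.$$

**Lemma 1.** $[Q_{0,1},\langle p\rangle]=M\langle\delta_{\mathsf N}p\rangle$ *and* $[Q_{1,0},\langle p\rangle]=M\langle\delta_{\mathsf E}p\rangle$.

*Proof.* The first identity holds because $\widehat{e_1F}=(e_1+M\sum z_i)\widehat F$.

For the second, let $\Delta(p)=[D_0,\langle p\rangle]-M\langle\delta_{\mathsf E}p\rangle$. We use induction on the number of letters $\mathsf E$. For any $a\in\mathbb Z$, the element $\delta_{\mathsf E}(\mathsf N^a\mathsf E)$ corresponds in (4) to replacing $z^b$ by $-z_2(z_1^a-z_2^a)/(z_1-z_2)$. Hence
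$$M\langle\delta_{\mathsf E}(\mathsf N^a\mathsf E)\rangle=\operatorname{Op}\big((z_1^a-z_2^a)(\omega(z_2/z_1)-1)\big).$$
By symmetry $\operatorname{Op}(z_1^a-z_2^a)=0$, so this equals $[D_0,D_a]$ by (3).

Now let $\xi=\mathsf{EN}-qt\,\mathsf{NE}$. Since $\delta_{\mathsf E}\xi=-\xi\mathsf E$, equation (5) gives
$$\Delta(p\xi p')=\Delta(p\mathsf E)\langle\mathsf Np'\rangle+\langle p\mathsf E\rangle\Delta(\mathsf Np'),$$
which is zero by induction. Therefore $\Delta(p\mathsf Ep')=(qt)^j\Delta(p\mathsf N^j\mathsf E\mathsf N^{-j}p')$ for every $j\ge0$. For every word, the matrix of $\Delta$ in the power-sum basis has entries in $\mathbb Q[q,t]$. So $\Delta(p\mathsf Ep')=0$. ∎

Read $\mathsf N$ and $\mathsf E$ as north and east steps. Let $W$ be the lowest path from $(0,0)$ to $(m,n)$ that stays weakly above the diagonal, and put $L_k=\langle W^k\rangle$. We show in §5, without using the next proposition, that the $L_k$ commute.

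**Proposition 2.** *If the $L_k$ commute, then the homomorphism $(-1)^ke_k\mapsto L_k$ satisfies (2), and so equals $\Psi$.*

*Proof.* Generate pairs of words from $(\mathsf N,\mathsf E)$ by the moves $(A,B)\to(A,AB)$ and $(A,B)\to(AB,B)$. This is the Stern–Brocot tree. Each coprime $(m,n)$ is the displacement of $AB$ for exactly one pair, and $B$ then has the displacement $(a,b)$ used in (1). The triangle formed by the displacements of $A$, $B$ and $AB$ has no lattice points other than its vertices. By induction, $AB=W$.

Write $Q_A$ for the operator indexed by the displacement of $A$. We claim that every pair has the following properties.

1. There are derivations $\delta_A,\delta_B$ with $[Q_A,\langle p\rangle]=M\langle\delta_Ap\rangle$ and $[Q_B,\langle p\rangle]=M\langle\delta_Bp\rangle$. They satisfy $\delta_AA=\delta_BB=0$ and $\delta_AB=-\delta_BA=AB$.
2. $Q_B=\langle B\rangle$ and $Q_{AB}=\langle AB\rangle$.
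3. $\langle p(BA-qt\,AB)p'\rangle=\langle pB\rangle\langle Ap'\rangle$.

For $(\mathsf N,\mathsf E)$ these follow from Lemma 1 and (5). For the inductive step, $Q_{AB}=M^{-1}[Q_A,Q_B]$, so we take $\delta_{AB}=[\delta_A,\delta_B]$. Then
$$\delta_A(AB)=AAB=-\delta_{AB}A,\qquad \delta_{AB}B=ABB=-\delta_B(AB),\qquad\delta_{AB}(AB)=0.$$
This is property 1 for both new pairs. In property 2, the first equality is inherited from the parent pair, and it gives $Q_{AB}=\langle\delta_AB\rangle=\langle AB\rangle$. Property 3 is inherited because the two moves multiply $BA-qt\,AB$ by $A$ on the left or by $B$ on the right.

Now take the pair with $AB=W$. For $j\ge1$ and $i\ge0$, put $S_{j,i}=\langle AW^{j-1}BW^i\rangle$. For $k\ge2$, property 2 for the pair $(AW^{k-2},W)$ shows that $Q_{km-a,kn-b}=\langle AW^{k-1}\rangle$. Hence
$$Q_{km,kn}=-\langle\delta_B(AW^{k-1})\rangle=\sum_{j=1}^kS_{j,k-j}.$$
This also holds for $k=1$. We have $S_{1,i}=L_{i+1}$, and property 3 gives
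$$S_{j,i}-qt\,S_{j+1,i-1}=S_{j,0}L_i\qquad(i\ge1).$$
Compare this with the Pieri rule $h_je_i=s_{(j,1^i)}+s_{(j+1,1^{i-1})}$. By induction on $j$, the operator $S_{j,i}$ is the image of $(-1)^{i+1}(qt)^{1-j}s_{(j,1^i)}$. The same rule gives
$$h_k[(u-1)X]=(u-1)\sum_{j=1}^k(-1)^{k-j}u^{j-1}s_{(j,1^{k-j})}.$$
Setting $u=1/(qt)$ proves (2). ∎

## 3. A basis and a trace

### 3.1. Hecke operators

Let $s_i$ exchange $z_i$ and $z_{i+1}$. The Demazure–Lusztig operators on $\mathbb K[z_1^{\pm1},\dots,z_l^{\pm1}]$ are
$$T_i=1+\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}\,(s_i-1).$$
They satisfy the braid relations and $(T_i-1)(T_i+q)=0$. Let $\mathcal H_l$ be the algebra they generate. Each $T_i$ preserves $\mathbb K[z]$ and $\mathbb K[z^{-1}]$, and commutes with multiplication by $s_i$-invariant functions. With $Z_i=q^{i-1}z_i$ we have $T_iZ_iT_i=Z_{i+1}$.

For a reduced word $\sigma=s_{i_1}\cdots s_{i_r}$, put $U_\sigma=T_{i_1}^{-1}\cdots T_{i_r}^{-1}$. Then
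$$U_\sigma T_i=T_{\sigma(i)}U_\sigma\quad\text{if }\sigma(i+1)=\sigma(i)+1,\tag{6}$$
because $\sigma s_i=s_{\sigma(i)}\sigma$ is then longer than $\sigma$.

Let $c=s_1\cdots s_{l-1}$ be the cycle $i\mapsto i+1 \pmod l$. The operator
$$\pi=T_1^{-1}\cdots T_{i-1}^{-1}\,Z_i\,T_i\cdots T_{l-1}$$
does not depend on $i$. Taking $i=1$ shows that $\pi T_j=T_{j+1}\pi$ for $j\le l-2$.

If $\sigma(i)=l$, write $\sigma=\sigma's_{l-1}\cdots s_i$ with $\sigma'(l)=l$. Then $c\sigma=(c\sigma'c^{-1})s_1\cdots s_{i-1}$, and lengths add in both products. So $\pi U_\sigma=U_{c\sigma}Z_i$. Iterating gives the *rotation identity*
$$\pi^jU_\sigma=U_{c^j\sigma}Z^b,\qquad\text{where }\ \sigma(i)+j=c^j\sigma(i)+l\,b_i.\tag{7}$$
In particular $\pi^l=Z_1\cdots Z_l$ commutes with $\mathcal H_l$. Hence $\pi^jT_i=T_{i+j}\pi^j$, with indices modulo $l$, whenever neither index is $0$.

### 3.2. The basis

The *beads* of $a\in\mathbb Z^l$ are the integers $\beta_i=la_i+i$, one in each residue class modulo $l$. Choose $\sigma$ with $\beta_{\sigma(1)}<\dots<\beta_{\sigma(l)}$, and put
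$$v_a=U_\sigma\prod_jZ_j^{a_{\sigma(j)}}.$$
This Laurent polynomial is homogeneous of degree $|a|=\sum a_i$.

**Lemma 3.**

(a) *If $a_i\ge a_{i+1}$, then $T_iv_a=v_{s_ia}$. Otherwise $T_iv_a=qv_{s_ia}+(1-q)v_a$.*

(b) *The operator $\pi$ adds $1$ to every bead: $\pi v_a=v_{(a_l+1,a_1,\dots,a_{l-1})}$.*

(c) *The $v_a$ form a basis of $\mathbb K[z^{\pm1}]$. Those with $a\in\mathbb N^l$ form a basis of $\mathbb K[z]$.*

(d) *Let $\Pi$ be the substitution $z_1=0$ on $\mathbb K[z]$. Then $\Pi v_a=v_a$ if $a_1=0$, and $\Pi v_a=0$ if $a_1>0$.*

*Proof.* (a) If $a_i>a_{i+1}$, the permutation for $s_ia$ is $s_i\sigma$, which is shorter than $\sigma$. If $a_i=a_{i+1}$, use (6). The remaining case follows from the quadratic relation.

(b) This is (7) with $j=1$, since translation preserves the order of the beads.

(c) The span of the $v_a$ with $a\in\mathbb N^l$ contains $1$. It is stable under $T_i^{\pm1}$ and $\pi$, hence under every $Z_i$. So it is $\mathbb K[z]$, and counting dimensions in each degree gives independence. For Laurent polynomials, apply powers of $\pi^{-l}$.

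(d) If $a_1=0$, then $\sigma(1)=1$ and $v_a$ does not involve $z_1$. If $a_1>0$, then $v_a\in\pi\mathbb K[z]=z_1\mathbb K[z]$. ∎

**Lemma 4.** *Let $d_i(a)$ be the number of beads smaller than $\beta_i$, and let $\epsilon_S$ be the indicator vector of $S$. Then*
$$\prod_{i=1}^l(1+u/z_i)\;v_a=\sum_{S\subseteq\{1,\dots,l\}}u^{|S|}\,q^{\sum_{i\in S}d_i(a)}\,v_{a-\epsilon_S}.$$

*Proof.* Let $\Gamma v_a$ be the right side. Clearly $\Gamma$ commutes with $\pi$. We check that $T_i\Gamma v_a=\Gamma T_iv_a$. By the quadratic relation, it suffices to treat $a_i\ge a_{i+1}$.

If $a_i>a_{i+1}$, then $T_i$ simply exchanges two entries in every term, and $d(s_ia)=s_id(a)$. If $a_i=a_{i+1}$, then $d_{i+1}=d_i+1$. The terms in which $S$ contains exactly one of $i,i+1$ pair up into multiples of vectors $(T_i+q)v_b$. These vectors, and all the other terms, are fixed by $T_i$.

So $\Gamma$ commutes with every $Z_i$, and is therefore multiplication by $\Gamma v_0$. We have $v_{-\epsilon_S}=Z^{-\epsilon_S}$. This holds by definition for $S=\{1,\dots,j\}$, and follows in general from Lemma 3(a) and $T_i(Z_{i+1}^{-1})=Z_i^{-1}$. Since $d_i(0)=i-1$, we get $\Gamma v_0=\prod(1+u/z_i)$. ∎

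### 3.3. The trace

For a homogeneous linear map $Y:\mathbb K[z]\to\mathbb K[z^{\pm1}]$, define an operator on $\Lambda$ by
$$\operatorname{Tr}(Y)\,F=\sum_{a\in\mathbb N^l}t^{|a|}\,[v_a]\big(\widehat F\cdot Yv_a\big).$$
This is the graded trace of $\operatorname{pr}\circ\widehat F\circ Y$, where pr is the projection onto $\mathbb K[z]$ that kills the $v_a$ with $a\notin\mathbb N^l$. Both pr and $\widehat F$ commute with $\mathcal H_l$, so
$$\operatorname{Tr}(hY)=\operatorname{Tr}(Yh)\qquad(h\in\mathcal H_l).\tag{8}$$

To compute the trace in the monomial basis, put
$$\mu(z)=\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i},\qquad K(z,\zeta)=\prod_i\frac1{1-z_i/\zeta_i}\prod_{i<j}\frac{1-qz_j/\zeta_i}{1-z_j/\zeta_i}.$$
We expand $K$ as a power series in $z$.

**Lemma 5.** *We have $(\operatorname{pr}g)(z)=\operatorname{CT}_\zeta\,K(z,\zeta)\mu(\zeta)g(\zeta)$. Consequently, with $Y$ acting on the variables $z$,*
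$$\operatorname{Tr}(Y)=\operatorname{Op}\Big(\mu(z)\cdot\big(YK(tz,\zeta)\big)\big|_{\zeta=z}\Big).$$

*Proof.* Let $g$ be a polynomial. Negative powers of $\zeta_l$ occur only in the factor $(1-z_l/\zeta_l)^{-1}$. So taking the constant term in $\zeta_l$ substitutes $\zeta_l=z_l$ in the other factors. The factors of $\mu$ and $K$ with $j=l$ then cancel. Repeating this for $\zeta_{l-1},\dots,\zeta_1$ gives $g(z)$.

Next, $T_i$ is self-adjoint for the form $(g,g')=\operatorname{CT}(gg'\mu)$. Indeed,
$$((T_i-1)g,g')=\operatorname{CT}\big((s_ig-g)\,g'\mu'\big),$$
where $\mu'$ is $\mu$ without its $(i,i+1)$ factor, and $\mu'$ is $s_i$-invariant. So the orthogonal complement of $\mathbb K[z^{-1}]$ is stable under $\mathcal H_l$. It contains every monomial with a negative power of $z_1$, because $\mu$ has no positive powers of $z_1$. It therefore contains every $v_a$ with $a\notin\mathbb N^l$, and the constant term formula kills these vectors.

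The formula for $\operatorname{Tr}(Y)$ follows by taking the trace in the monomial basis. ∎

We need two consequences. First, let $Y'$ act on $z_1,\dots,z_{l'}$ and let $Y''$ act on the remaining variables. Write $Y'\boxtimes Y''$ for their product, and suppose that $Y''$ commutes with multiplication by symmetric polynomials. Then the factors of $K(tz,\zeta)$ with $i\le l'<j$ commute with $Y'\boxtimes Y''$. Together with the corresponding factors of $\mu$, they give $\prod\omega(z_j/z_i)$. By (3),
$$\operatorname{Tr}(Y'\boxtimes Y'')=\operatorname{Tr}(Y'')\operatorname{Tr}(Y').\tag{9}$$

Second, $T_i^{-1}g$ and $s_ig$ agree at $z_i=0$ for any polynomial $g$. Hence $\Pi U_c\,g=g(z_2,\dots,z_l,0)$. For $Y=z^b\,\Pi U_c$, the series in Lemma 5 is therefore
$$z^b\,\mu(z)\,\frac{\prod_{i+1<j}(1-qt\,z_j/z_i)}{\prod_{i<j}(1-t\,z_j/z_i)}.$$
This is the series in (4), so
$$\operatorname{Tr}(z^b\,\Pi U_c)=\langle \mathsf N^{b_l}\mathsf E\cdots \mathsf N^{b_1}\mathsf E\rangle.\tag{10}$$

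## 4. The trace of slope n/m

Let $V$ have basis $v_0,v_1,\dots$, with $\deg v_j=j$. Identify $\mathbb K[z_1,\dots,z_l]$ with $V^{\otimes l}$ by $v_a=v_{a_1}\otimes\dots\otimes v_{a_l}$. By Lemma 3(a), $T_i$ acts only on the factors $i$ and $i+1$.

Let $\mathcal E_k\supset\mathcal H_k$ be the algebra of degree-preserving endomorphisms of $V^{\otimes k}$. Return to $l=km$ and $N=kn$, and put $\kappa_k=\sum_{x=0}^{l-1}\eta_x$. The main definition is
$$\boxed{\ \Phi(Y)=q^{-\kappa_k}\operatorname{Tr}\big(\pi^N\,(Y\otimes1^{\otimes(l-k)})\big)\qquad(Y\in\mathcal E_k).\ }$$
For $k=0$ set $\Phi(1)=1$.

### 4.1. Cyclicity

Let $J:V\to V$ kill $v_0$ and fix the other basis vectors. For $h\in\mathcal H_k$, write $h^+=hJ^{\otimes k}$.

**Proposition 6.** *Let $Y\in\mathcal E_k$, $h\in\mathcal H_k$, $h'\in\mathcal H_{k'}$ and $h''\in\mathcal H_{k''}$. Then:*

(a) $\Phi(hY)=\Phi(Yh)$;

(b) $\Phi(h'\otimes h'')=\Phi(h'')\Phi(h')$;

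(c) $\Phi(h'^+\otimes h'')=t^{k'}\Phi(h')\Phi(h'')$.

*Proof.* (a) Divide the $l$ positions into consecutive blocks of size $k$, numbered $0,\dots,m-1$ modulo $m$. Let $h^{(j)}$ denote $h$ acting on block $j$. Then $\pi^Nh^{(j)}=h^{(j+n)}\pi^N$. By (8),
$$\operatorname{Tr}(\pi^Nh^{(j)}\widetilde Y)=\operatorname{Tr}(\pi^N\widetilde Yh^{(j+n)})\qquad(\widetilde Y\in\mathcal E_l).\tag{11}$$
For $j\ne0$, the operator $h^{(j)}$ commutes with $Y\otimes1$. So we can apply (11) repeatedly, until $h$ returns to block $0$ on the other side of $Y$.

(b) Let $k=k'+k''$, and use primes for the data attached to $k'$ and $k''$. Let $\sigma$ map $1,\dots,l'$ increasingly onto the first $k'$ positions of all the blocks, and map $l'+1,\dots,l$ increasingly onto the other positions.

Adding $N$ shifts the blocks by $n$. So $c^N\sigma=\sigma\,(c'^{N'}\times c''^{N''})$, and lengths add because $\sigma$ is a minimal coset representative. A position in block $j$ receives the exponent $\lfloor (j+n)/m\rfloor$ in (7), whatever the block size. Since $Z_{l'+i}=q^{l'}Z_i''$, equation (7) gives
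$$\pi^NU_\sigma=q^{l'N''}\,U_\sigma\,(\pi'^{N'}\boxtimes\pi''^{N''}).$$
Equation (6) gives
$$(h'\otimes h''\otimes1)\,U_\sigma=U_\sigma\,\big((h'\otimes1)\boxtimes(h''\otimes1)\big).$$
Now use (8), (9) and $\kappa_k=\kappa_{k'}+\kappa_{k''}+l'N''$.

(c) The projection $J^{\otimes k'}$ restricts the trace to the $v_a$ with $a_1,\dots,a_{k'}>0$. These are the vectors $\pi^{k'}v_b$ with $b\in\mathbb N^l$. Conjugating by $\pi^{k'}$, which commutes with $\widehat F$, gives
$$\operatorname{Tr}\big(\pi^N(h'^+\otimes h''\otimes1)\big)=t^{k'}\operatorname{Tr}\big(\pi^N(h''\otimes1^{\otimes(l-k)}\otimes h')\big).$$
Here $h'$ occupies the last $k'$ positions of block $m-1$. Since $\gcd(m,n)=1$, repeated use of (11) moves it to the last $k'$ positions of block $0$. Thus $\Phi(h'^+\otimes h'')=t^{k'}\Phi(h''\otimes h')$, and (b) applies. ∎

### 4.2. Dyck paths

Define $P_k\in\mathcal E_k$ by
$$P_k\,v_{(0,a_2,\dots,a_k)}=v_{(a_2,\dots,a_k,0)}\qquad(a_2,\dots,a_k>0),$$
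and let $P_k$ kill all other basis vectors. Put $P_\alpha=P_{\alpha_1}\otimes\dots\otimes P_{\alpha_r}$.

Thus $P_\alpha$ kills $v_a$ unless the zeros of $a$ are exactly in the positions $1,\ 1+\alpha_1,\ 1+\alpha_1+\alpha_2,\dots$. In that case it moves the entry in position $i$ to position $\tau(i)$, where $\tau=s_{k-1}\cdots s_1$. By Lemma 3,
$$\sum_{\alpha\models k}P_\alpha=U_\tau\Pi.$$

For $0\le x<l$ and $y\in\mathbb Z$, put
$$\operatorname{rk}(x,y)=k(my-nx)+\lfloor x/m\rfloor+1.$$
This is a bijection onto $\mathbb Z$. It carries $\prec$ to $<$ and columns to residue classes modulo $l$, and a north step adds $l$. The numbers $\rho_x=\operatorname{rk}(x,\eta_x)$, for $0\le x<l$, are a permutation of $1,\dots,l$. Set $\rho_l=\rho_0=1$.

If $m\nmid x$, then $\rho_x>k$, so $\tau$ fixes $\rho_x$. Also $\tau(\rho_{jm})=j$ for $1\le j\le k$. In both cases
$$\tau(\rho_x)+N=\operatorname{rk}(x-1,\eta_x)=\rho_{x-1}+l(\eta_x-\eta_{x-1})\qquad(1\le x\le l).\tag{12}$$

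**Proposition 7.** $\sum_{\alpha\models k}\Phi(P_\alpha)=L_k$.

*Proof.* Put $\sigma(i)=\rho_{l+1-i}$ and $b_i=\eta_{l+1-i}-\eta_{l-i}$. Then $W^k=\mathsf N^{b_l}\mathsf E\cdots\mathsf N^{b_1}\mathsf E$ and $Z^b=q^{\kappa_k}z^b$. Equation (12) reads $\tau\sigma(i)+N=\sigma c(i)+lb_i$. So (7) gives
$$\pi^NU_{\tau\sigma}=U_{\sigma c}Z^b.$$
The permutation $\sigma$ fixes $1$, while $\tau$ and $c^{-1}$ are increasing on $\{2,\dots,l\}$. Hence $U_{\tau\sigma}=U_\tau U_\sigma$ and $U_{\sigma c}=U_\sigma U_c$, and $U_\sigma$ commutes with $\Pi$. By (8) and (10),
$$\operatorname{Tr}(\pi^NU_\tau\Pi)=\operatorname{Tr}(U_cZ^b\Pi)=\operatorname{Tr}(Z^b\Pi U_c)=q^{\kappa_k}L_k.\qquad∎$$

**Lemma 8.** *Let $I(\gamma)$ count the pairs of an east step $e$ and a north step $\nu$ of a Dyck path $\gamma$, occurring in either order, with $\operatorname{end}e\prec\operatorname{end}\nu$. Then $I(\gamma)=\operatorname{dinv}(\gamma)+\kappa_k+N$.*

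*Proof.* Let $p_0,\dots,p_{l+N}$ be the vertices of $\gamma$, and fix $1\le d<l+N$. As $i$ increases, the point $p_{i+d}-p_i$ walks along the line $x+y=d$. It moves up once for each east step followed $d$ steps later by a north step. It moves down once for each north step followed $d$ steps later by an east step.

Call a point *positive* if it is $\succ0$, and *negative* otherwise. Summed over $d$, the number $I$ counts the up-moves ending at positive points and the down-moves ending at negative points. The number dinv counts the up-moves from a negative point to a positive one. Hence
$$I-\operatorname{dinv}=\#\{\text{down-moves}\}+\big(\#\{\text{up-moves between positive points}\}-\#\{\text{down-moves between positive points}\}\big).$$

The first term is $\sum_xy_x$. For each $d$, the bracket is the net change in the number of positive lattice points of the line strictly below the walker. This number ends at $0$, because the walk ends weakly below the diagonal. The walk starts at $p_d$. Over all $d$, the points counted at the start are the $(x,y)$ with $1\le x\le l$ and $\eta_x\le y<y_x$. So
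$$I-\operatorname{dinv}=\sum_{x=1}^l y_x-\operatorname{area}=\sum_{x=1}^l\eta_x=\kappa_k+N.\qquad∎$$

**Proposition 9.** $\Phi(P_\alpha)\,1=(-1)^N\,\mathrm{PF}_\alpha$.

*Proof.* For $a\in\mathbb N^l$ and $0\le x\le l$, put $y_x=\eta_x+a_{\rho_x}$. Identify lattice points with their ranks. The beads of $a$ are then the points $(x,y_x)$ with $0\le x<l$.

The vector $(P_\alpha\otimes1)v_a$ is nonzero exactly when the points $(x,y_x)$ on the diagonal are those prescribed by $\alpha$. In that case (12) shows that $\pi^N(P_\alpha\otimes1)v_a$ is the basis vector with beads $(x,y_{x+1})$.

Now multiply by $\widehat1=\prod_j\prod_i(1-X_j/z_i)$, using Lemma 4 for $j=1,2,\dots$ in turn. In round $j$, each bead either stays or descends one step, and we give that step the label $j$. To contribute to the coefficient of $v_a$, the bead in column $x$ must descend from height $y_{x+1}$ to height $y_x$. So the terms of the trace are exactly the labelled Dyck paths with touch composition $\alpha$. Each carries the weight $(-1)^Nt^{\operatorname{area}}X^w$ times a power of $q$.

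A step $\nu$ contributes to the exponent of $q$ the number of beads preceding $\operatorname{end}\nu$ at the start of round $w(\nu)$. At that time, each bead has still to descend the steps of its column with labels $\ge w(\nu)$. So column $x$ is counted if $(x,y_x)\prec\operatorname{end}\nu$, unless it contains a step $\nu'$ with
$$w(\nu')\ge w(\nu)\quad\text{and}\quad\operatorname{start}\nu'\prec\operatorname{end}\nu\preceq\operatorname{end}\nu'.$$
The second condition says that $\nu'=\nu$ or that $\nu$ attacks $\nu'$. It holds for at most one step in each column.

The points $(x,y_x)$ with $0\le x<l$ are the ends of the east steps, with $(0,0)$ in place of $(l,N)$. Both of these two points precede $\operatorname{end}\nu$. Summing over $\nu$, the exponent is therefore
$$I(\gamma)-N-(\operatorname{maxtdinv}-\operatorname{tdinv}).$$
Subtract $\kappa_k$ and apply Lemma 8. ∎

## 5. Identifying the operator $\Phi(P_\alpha)$

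By Proposition 6(a), $\Phi$ is defined on
$$\mathcal A=\bigoplus_{k\ge0}\mathcal E_k\big/\operatorname{span}\{hY-Yh:\ h\in\mathcal H_k,\ Y\in\mathcal E_k\}.$$
This is an algebra under $\otimes$. By (6), $h'\otimes h''$ and $h''\otimes h'$ are conjugate, so the classes of Hecke algebra elements commute in $\mathcal A$. By Proposition 6(b), the operators $\Phi(h)$ commute too.

Write $[j]=1+q+\dots+q^{j-1}$. The antisymmetrizer on $j$ consecutive positions is the idempotent
$$\frac1{[j]!}\sum_\sigma(-1)^{\ell(\sigma)}T_\sigma,$$
where $T_\sigma$ is the product of the $T_i$ along a reduced word. Each $T_i$ within these positions multiplies it by $-q$, on either side. It is unchanged when $T_i$ and $q$ are replaced by their inverses. Let $\varepsilon_{a,b}$ be the antisymmetrizer on the positions $a,\dots,b$.

Put $G_j=(-1)^j\varepsilon_{1,j}\in\mathcal H_j$, with $G_0=1$, and
$$G(u)=\sum_{j\ge0}u^jG_j,\qquad G^+(u)=\sum_{j\ge0}u^jG_j^+ .$$

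**Lemma 10.** *The following identities hold in $\mathcal A[[u]]$. The sum over $\alpha$ includes the empty composition.*
$$G^+(u)\otimes P_a=\Big(P_a+(1-q)\sum_{i\ge1}u^iP_{a+i}\Big)\otimes G^+(u),\qquad \sum_\alpha u^{|\alpha|}P_\alpha=G^+(u)\otimes G(u)^{-1}.$$

*Proof.* Let $k=a+j$ with $a\ge1$ and $j\ge0$. Lemma 3(a) gives
$$T_iP_k=P_kT_{i+1}\quad (i\le k-2),$$
$$T_a\cdots T_{k-1}P_k=P_a\otimes J^{\otimes j},\qquad P_kT_1^{-1}\cdots T_j^{-1}=q^{-j}J^{\otimes j}\otimes P_a.$$
For the last identity, use $T^{-1}v_{(0,b)}=v_{(b,0)}$ and $T^{-1}v_{(b,0)}=q^{-1}v_{(0,b)}+(1-q^{-1})v_{(b,0)}$ for $b>0$.

For $1\le j\le k$, let $R_{k,j}\in\mathcal A$ be the class of $[j]\,\varepsilon P_k$, where $\varepsilon$ is the antisymmetrizer on any $j$ consecutive positions. The choice of positions does not matter, by the first identity and cyclicity. Put $R_{k,0}=0$.

The coset factorizations of the antisymmetrizer are
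$$[j+1]\,\varepsilon_{a,k}=\varepsilon_{a+1,k}\sum_{i=0}^j(-1)^i\,T_aT_{a+1}\cdots T_{a+i-1},$$
$$q^{-j}[j+1]\,\varepsilon_{1,j+1}=\sum_{i=0}^j(-1)^i\,T_{j-i+1}^{-1}\cdots T_j^{-1}\;\varepsilon_{1,j}.$$
Multiply the first by $P_k$ on the right and the second by $P_k$ on the left. In a term with $i<j$, the $T$'s pass through $P_k$ and, by cyclicity, are absorbed by the antisymmetrizer. Including the sign, they give the factors $q^i$ and $q^{-i}$ respectively. The terms with $i=j$ were computed above. We obtain
$$P_a\otimes G_j^+=R_{k,j+1}-R_{k,j},\qquad G_j^+\otimes P_a=R_{k,j+1}-qR_{k,j}.$$
The first equation gives $R_{k,j}=\sum_{i<j}P_{k-i}\otimes G_i^+$ for all $j\le k$. The second then becomes
$$G_j^+\otimes P_a=P_a\otimes G_j^++(1-q)\sum_{i=1}^jP_{a+i}\otimes G_{j-i}^+,$$
which is the first assertion.

Now let $\varepsilon=\varepsilon_{1,k}$. Its image is spanned by the vectors
$$\varepsilon v_b=\frac1{[k]!}\sum_\sigma(-1)^{\ell(\sigma)}v_{\sigma b}\qquad(b_1>\dots>b_k\ge0).$$
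If $b_k>0$, then $P_k\varepsilon v_b=0$. If $b_k=0$, only the terms beginning with $0$ survive, and $[k]P_k\varepsilon v_b=(-1)^{k-1}\varepsilon_{1,k-1}v_b$. Hence $[k]\,\varepsilon P_k\varepsilon=(-1)^{k-1}(\varepsilon-\varepsilon^+)$. In $\mathcal A$ this says
$$G_k^+-G_k=R_{k,k}=\sum_{i<k}P_{k-i}\otimes G_i^+.$$
So $G(u)=\big(1-\sum_{a\ge1}u^aP_a\big)\otimes G^+(u)$, which is the second assertion. ∎

Put $g(u)=\Phi(G(u))$. Propositions 6 and 7 and Lemma 10 give
$$1+\sum_{k\ge1}u^kL_k=g(tu)\,g(u)^{-1}.$$
In particular the $L_k$ commute. Proposition 2 now shows that
$$g(tu)\,g(u)^{-1}=\Psi(\Omega[-uX]).\tag{13}$$

The operators $\widetilde C_a=(-1)^aC_a$ obey rules of the same form as those in Lemma 10. The second rule below is the identity $\sum_{\alpha\models k}C_\alpha=e_k$ of [11].

**Lemma 11.** *With $\Omega[-uX]$ acting by multiplication in the first identity,*
$$\Omega[-uX]\,\widetilde C_a=\Big(\widetilde C_a+(1-q)\sum_{i\ge1}u^i\widetilde C_{a+i}\Big)\Omega[-uX],\qquad \sum_\alpha(-u)^{|\alpha|}C_\alpha=\Omega[-uX].$$

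*Proof.* The substitution $X\mapsto X-(1-q^{-1})/z$ multiplies $\Omega[-uX]$ by
$$1+(1-q^{-1})\sum_{i\ge1}(u/z)^i.$$
The inverse of this series is $1+(1-q)\sum_{i\ge1}(u/(qz))^i$, which gives the first identity. The same substitution gives
$$\sum_{a\ge1}u^a\widetilde C_a\big(\Omega[-uX]\big)=-\Omega[-uX]\sum_{b\ge1}u^bh_b\Big(q^{1-b}+(1-q^{-1})\sum_{a=1}^{b-1}q^{1-a}\Big).$$
The bracket equals $1$, so the right side is $\Omega[-uX]-1$. Thus $1-\sum_a u^a\widetilde C_a$ sends $\Omega[-uX]$ to $1$. Inverting this operator gives the second identity. ∎

**Proof of the Theorem.** Let $\mathcal F$ be the free associative $\mathbb K$-algebra on $\mathsf p_1,\mathsf p_2,\dots$, with basis $\mathsf p_\alpha=\mathsf p_{\alpha_1}\cdots\mathsf p_{\alpha_r}$. For $f\in\mathcal F$, let $f(P)\in\mathcal A$ and $f(\widetilde C)\in\operatorname{End}\Lambda$ be the results of substituting $P_a$ and $\widetilde C_a$ for $\mathsf p_a$. We claim that
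$$\Phi\big(f(P)\big)=\Psi\big(f(\widetilde C)\,1\big)\qquad\text{for all }f\in\mathcal F.\tag{14}$$

Let $\theta_u$ be the algebra homomorphism $\mathsf p_a\mapsto\mathsf p_a+(1-q)\sum_{i\ge1}u^i\mathsf p_{a+i}$, and put
$$\mathcal L_uf=\theta_u(f)\sum_\alpha u^{|\alpha|}\mathsf p_\alpha .$$
Lemmas 10 and 11 say that
$$(\mathcal L_uf)(P)=G^+(u)\otimes f(P)\otimes G(u)^{-1},\qquad(\mathcal L_uf)(\widetilde C)\,1=\Omega[-uX]\cdot f(\widetilde C)\,1.$$

Take $f=\mathcal L_{u_r}\cdots\mathcal L_{u_1}1$. In $f(P)$, all the factors $G^+(u_i)$ stand to the left of all the factors $G(u_i)^{-1}$. So Proposition 6 and (13) give
$$\Phi(f(P))=\prod_ig(tu_i)\,g(u_i)^{-1}=\Psi\Big(\prod_i\Omega[-u_iX]\Big)=\Psi\big(f(\widetilde C)\,1\big).$$

Thus (14) holds for the coefficient $f_\beta$ of $u_1^{\beta_1}\cdots u_r^{\beta_r}$ in $f$, for every composition $\beta$. Each $f_\beta$ is a combination of the $\mathsf p_\alpha$ with $|\alpha|=|\beta|$, with coefficients in $\mathbb Z[q]$. At $q=1$ it is the sum of the $\mathsf p_\alpha$ over all $\alpha$ refining $\beta$. The transition matrix is therefore unitriangular at $q=1$, and hence invertible over $\mathbb K$. So the $f_\beta$ form a basis of $\mathcal F$, which proves (14).

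Taking $f=\mathsf p_\alpha$ gives $\Phi(P_\alpha)=(-1)^k\Psi(C_\alpha)$. Applying both sides to $1$ and using Proposition 9, we obtain
$$(-1)^{k(n+1)}\,\Psi(C_\alpha)\,1=\mathrm{PF}_\alpha.\qquad∎$$
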